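# A sharp bound for the non-normality of Yang–Mills–Higgs fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Bruzzo, Graña Otero and Lo Giudice proved that on a compact Ricci-flat Kähler manifold every Yang–Mills–Higgs metric is Hermitian–Einstein. We show that this is a special case of a sharp inequality valid on every compact Hermitian manifold. If a Higgs field $\theta$ of rank $r$ has eigenvalues $\lambda_i$, then every Yang–Mills–Higgs metric satisfies
$$\int_X\Big(|\theta|^2-\sum_i|\lambda_i|^2\Big)dV\le\frac{r^3-r}{12}\,\max\{0,\mu_{\max}(\Omega_X)\}.$$
We determine the equality cases. The equation therefore decouples whenever $\mu_{\max}(\Omega_X)\le0$, for example for every Kähler metric when $-K_X$ is nef. On projective manifolds and on surfaces this condition is also necessary. The inequality extends to singular Kähler spaces.

## 1. Introduction

### 1.1 Setting

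Let $X$ be a compact connected complex manifold of dimension $n$. Let $\omega$ be a Gauduchon metric, meaning $\partial\bar\partial\omega^{n-1}=0$; Kähler metrics are examples. Write $dV=\omega^n/n!$, denote Chern curvature by $R$, and set
$$\deg F=\int_X iR_{\det F}\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad \mu(F)=\frac{\deg F}{\operatorname{rk}F}.$$
Thus our degree includes a factor $2\pi$. The supremum of the slopes of the nonzero coherent subsheaves of $F$ is denoted $\mu_{\max}(F)$.

Fix a holomorphic vector bundle $V$ with any Hermitian metric, and put
$$m=\max\{0,\mu_{\max}(V)\}.$$
A *$V$-Higgs bundle* is a holomorphic vector bundle $E$ with a section $\theta\in H^0(\operatorname{End}E\otimes V)$ such that $\theta\wedge\theta=0$. In a unitary frame of $V$ we have $\theta=\sum\theta_a\otimes e^a$, where the $\theta_a$ commute. A Hermitian metric $h$ on $E$ is a *solution* if
$$K_h+\sum_a[\theta_a,\theta_a^*]=c\,\mathrm{Id}_E,\qquad K_h=i\Lambda_\omega R_h,\tag{1}$$
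for some real function $c$.

Ordinary Higgs bundles are the case $V=\Omega_X$ with $\omega=i\sum e^a\wedge\bar e^a$. For constant $c$, equation (1) is then the Yang–Mills–Higgs equation. Allowing $c$ to be a function makes the equation conformally invariant. Every Hermitian metric is conformal to a Gauduchon metric [Ga], so all Hermitian metrics are covered. Co-Higgs bundles are the case $V=T_X$.

At each point $x$, the $\theta_a$ are simultaneously upper triangular in some unitary basis of $E_x$. The diagonal entries form the joint eigenvalues $\lambda_1,\dots,\lambda_r\in V_x$. Using Hilbert–Schmidt norms, define the continuous function $\nu\ge0$ by
$$\nu^2=|\theta|_h^2-\sum_{i=1}^r|\lambda_i|^2.$$
It is the norm of the strictly upper triangular part, known for a single matrix as Henrici's departure from normality. Where $\nu=0$, the $\theta_a$ are diagonal in a unitary basis, so $[\theta_a,\theta_b^*]=0$ for all $a,b$.

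### 1.2 Previous results

The main theorem of [BBGL1] says that if $\omega$ is Kähler and Ricci-flat, then a solution for $(E,\theta)$ is also a solution for $(E,0)$. The same is proved there for principal bundles. The proof shows that $\theta$ is parallel. The closest other results I know are the following.

* On Calabi–Yau manifolds, semistable or polystable Higgs bundles have semistable or polystable underlying bundles, respectively (Biswas [Bi]). The sequel [BBGL2] treats semistable co-Higgs bundles. It also proves a converse, which assumes that $T_X$ is semistable for every Kähler class and uses both Higgs and co-Higgs bundles.
* Patel and Weissmann [PW] show that normalized spectral covers are étale on $K$-trivial projective manifolds, and on certain others. This concerns the eigenvalues of $\theta$ and not the metric.
* On curves, Wolf [W] compared the energy of a harmonic diffeomorphism with the norm of its Hopf differential, up to a topological constant. This is an estimate of the above type for Fuchsian Higgs bundles of rank two. Q. Li [Li] proved sharp domination results for nilpotent Higgs bundles on curves. Sagman and Smillie [SS] prove local estimates and asymptotic decoupling at high energy, again on curves.
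* Arakelov inequalities, such as those of [VZ, BCGT], give bounds and rigidity statements for variations of Hodge structure, where $\theta$ is nilpotent.

### 1.3 New results

The first theorem makes no assumption on the curvature of $X$, the Chern classes of $E$, or the spectrum of $\theta$.

**Theorem A.** *Every solution on a $V$-Higgs bundle of rank $r$ satisfies*
$$\int_X\nu^2\,dV\le\frac{r^3-r}{12}\,m.\tag{2}$$
*Suppose $m>0$ and $r\ge2$. If equality holds, then*
$$E\cong\bigoplus_{j=0}^{r-1}M\otimes L^{j},\qquad\theta=\mathrm{Id}\otimes\lambda+N.\tag{3}$$
*Here $M$ is a line bundle, $\lambda\in H^0(X,V)$, and $L\subset V$ is an invertible subsheaf of degree $m$. The field $N$ kills $M$, and maps $M\otimes L^j$ to $M\otimes L^{j-1}\otimes V$ by the inclusion of $L$.*

*Conversely, for $V=\Omega_X$, every Higgs bundle (3) has solutions, and they all give equality.*

The constant is therefore optimal in every rank and dimension. For example, take $X=C\times\mathbb P^{n-1}$ with a product Kähler metric, where $C$ has genus at least two, and let $L$ be the pullback of $K_C$.

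**Theorem B.** *Suppose $\mu_{\max}(V)\le0$. Then every solution satisfies $[\theta_a,\theta_b^*]=0$ for all $a,b$, and so is also a solution for $(E,0)$.*

*Moreover, there is a finite étale cover $\varpi:\tilde X\to X$, possibly disconnected, such that*
$$(E,\theta,h)\cong\varpi_*(G,\mathrm{Id}_G\otimes\lambda,h_G),\qquad\lambda\in H^0(\tilde X,\varpi^*V),\qquad K_{h_G}=(\varpi^*c)\,\mathrm{Id}_G.$$
*The first assertion also holds for principal Higgs bundles with connected reductive structure group.*

For $V=\Omega_X$, the hypothesis holds in each of the following cases.

1. The bundle $-K_X$ is nef and $\omega$ is any Kähler metric. Cao [C, Theorem 1.2] proved that the torsion-free quotients of $T_X$ then have nonnegative degree. This case already contains the main theorem of [BBGL1].
2. $X$ is projective, $-K_X$ is nef, and the Hermitian metric is arbitrary. By Ou [O], the torsion-free quotients of $T_X$ have nonnegative degree on all movable classes. By [BDPP] their determinants are pseudoeffective, so they have nonnegative Gauduchon degree.
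3. $T_X$ is generically generated by global sections, and the Hermitian metric is arbitrary. Here $\Omega_X$ embeds in a trivial bundle. This includes non-Kähler examples such as the Iwasawa manifold.
4. $X$ is the blow-up at one point of $\mathbb P^1\times T$, where $T$ is an elliptic curve, and $\deg K_X\le0$. The form $dz$ pulled back from $T$ has a single zero $x$, and gives an exact sequence $0\to\mathcal O\to\Omega_X\to K_X\otimes\mathcal I_x\to0$.

In the last example $-K_X$ is not nef, and the Higgs field $dz$ is not parallel for any connection. So the method of [BBGL1] cannot apply.

The hypothesis of Theorem B is sharp.

**Theorem C.** *Let $V=\Omega_X$, and suppose that $X$ is projective or $n\le2$. The following are equivalent.*

* (i) *$\mu_{\max}(\Omega_X)\le0$.*
* (ii) *Every solution for a Higgs bundle $(E,\theta)$ is a solution for $(E,0)$.*
* (iii) *Every polystable Higgs bundle has polystable underlying bundle.*
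* (iv) *Every stable Higgs bundle has semistable underlying bundle.*

*On any $X$, if (i) fails then some stable reflexive Higgs sheaf has an underlying sheaf that is not semistable.*

I do not know whether this last sheaf can always be chosen locally free when $X$ is non-projective and $n\ge3$. Theorem D in Section 7 extends (2) to singular Kähler spaces, including singular Ricci-flat metrics.

The main new step is Proposition 4. It produces an invariant filtration, on a ramified cover of $X$, whose degrees are bounded below independently of $\theta$.

### 1.4 Results used

Besides Hironaka's resolution and principalization theorems, we use two results on compact Gauduchon manifolds.

**(Q1)** (Li–Zhang–Zhang [LZZ, Theorem 1.5].) For a holomorphic vector bundle $W$,
$$\mu_{\max}(W)/\operatorname{Vol}(X)=\inf\{t:\ W\text{ has a Hermitian metric }k\text{ with }K_k\le t\,\mathrm{Id}\}.$$

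**(Q2)** (Simpson [S] in the Kähler case; [LT, J] in general.) A stable Higgs bundle has a solution with $c=\mu(E)/\operatorname{Vol}(X)$, unique up to a constant factor. A Hermitian–Einstein bundle is polystable.

We need (Q2) only for the converse in Theorem A and for Theorem C.

## 2. Slopes on covers

An *alteration* is a surjective holomorphic map $f:Y\to X$ from a compact connected complex manifold of dimension $n$. On $Y$ we define degrees using the semipositive $\partial\bar\partial$-closed form
$$\alpha_Y=\frac{f^*\omega^{n-1}}{(n-1)!\,\deg f}.$$
Pullback preserves degrees, and effective divisors have nonnegative degree. A smooth modification of $Y$ is again an alteration of $X$. We usually omit pullbacks from the notation.

We use the following standard fact.

**(S)** *Let $G$ be a coherent subsheaf of a vector bundle $W$ on $Y$. On some modification of $Y$ there is a subbundle $\tilde G\subset W$ that agrees generically with $G$ and has $\deg\tilde G\ge\deg G$.*

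To see this, let $p=\operatorname{rk}G$ and principalize the zero ideal of $\det G\to\bigwedge^pW$. This gives a line subbundle $(\det G)(D)\subset\bigwedge^pW$ with $D$ effective. It is decomposable at general points, hence everywhere, and so defines $\tilde G$. If $G$ is invariant under a Higgs field, then so is $\tilde G$, by continuity.

**Lemma 1.** *For every vector bundle $G$ on an alteration $Y$ and every $k\ge1$,*
$$\mu_{\max}(G\otimes S^kV)\le\mu_{\max}(G)+k\,\mu_{\max}(V),$$
*where the last term is computed on $X$. This remains true if degrees are defined by any semipositive $\partial\bar\partial$-closed $(n-1,n-1)$-form on $X$ and its normalized pullbacks.*

*Proof.* Let $\beta$ be a semipositive $\partial\bar\partial$-closed $(n-1,n-1)$-form on $Y$, and write $\mu^\beta$ for the corresponding slope. The number $\mu^\beta_{\max}(G)$ is finite, by (S) and because curvature decreases in subbundles. We claim that for vector bundles $G,G'$,
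$$\mu^\beta_{\max}(G\otimes G')\le\mu^\beta_{\max}(G)+\mu^\beta_{\max}(G').\tag{4}$$

If $\beta$ is positive definite, it is a constant multiple of the $(n-1)$-st power of a Gauduchon metric. Then (4) follows from (Q1) by taking tensor product metrics.

In general, fix a positive definite $\partial\bar\partial$-closed form $\gamma$, and apply the previous case to $\beta+\varepsilon\gamma$. Every nonzero subsheaf $S\subset G\otimes G'$ satisfies
$$\mu^\beta(S)+\varepsilon\mu^\gamma(S)\le\mu^\beta_{\max}(G)+\mu^\beta_{\max}(G')+\varepsilon\big(\mu^\gamma_{\max}(G)+\mu^\gamma_{\max}(G')\big).$$
Letting $\varepsilon\to0$ proves (4).

By (Q1), $V$ has a metric on $X$ with mean curvature at most $(\mu_{\max}(V)+\varepsilon)/\operatorname{Vol}(X)$. Pull it back to any alteration and integrate over the locus where the alteration is a local biholomorphism. This shows that all subbundles of the pullback have slope at most $\mu_{\max}(V)+\varepsilon$. By (S), we get $\mu_{\max}(f^*V)\le\mu_{\max}(V)$.

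Since $S^kV$ is a direct summand of $V^{\otimes k}$, the first assertion follows from (4). For the second, perturb the form on $X$ by a positive definite one and let $\varepsilon\to0$ as above. ∎

A $V$-Higgs bundle $(W,\varphi)$ of rank $r$ on $Y$ has *split spectrum* if there are $\lambda_1,\dots,\lambda_r\in H^0(Y,V)$ with
$$\det(t-\varphi(\xi))=\prod_i(t-\lambda_i(\xi))\quad\text{for all }t\in\mathbb C,\ \xi\in V^*.\tag{5}$$
It is *scalar* if $\varphi=\mathrm{Id}\otimes\lambda$ for some $\lambda\in H^0(Y,V)$.

**Lemma 2.** *Every $V$-Higgs bundle $(E,\theta)$ on $X$ has split spectrum on some alteration. The property passes to invariant subbundles and to their quotients.*

*Proof.* The tuples $(\lambda_1,\dots,\lambda_r)\in V_x^{\oplus r}$ satisfying (5) for $\theta_x$ form a closed analytic subset of the total space of $V^{\oplus r}$. It is compact because $|\lambda_i|\le|\theta|$. Its fibres over $X$ are finite and nonempty. Hence some irreducible component surjects onto $X$, and we take $Y$ to be a resolution of that component.

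For an invariant subbundle, the characteristic polynomial at each point is $\prod_{i\in I}(t-\lambda_i(\xi))$ for some index set $I$. For each $I$, the locus where this holds is closed and analytic. Since $Y$ is irreducible, one $I$ works everywhere. Its complement works for the quotient. ∎

## 3. Invariant filtrations of controlled degree

For a subbundle $F\subset W$ of rank $p$, put
$$\delta_W(F)=p\,\mu(W)-\deg F.$$
No stability is assumed in this section. The use of iterated Higgs fields to compare slopes is borrowed from proofs of Arakelov inequalities, such as [VZ].

**Lemma 3.** *Let $(W,\varphi)$ be a $V$-Higgs bundle of rank $r$ on $Y$ that has split spectrum and is not scalar. On some modification of $Y$ there is an invariant subbundle $F$ of rank $0<p<r$ with*
$$\delta_W(F)\le\tfrac m2\,p(r-p).$$

*Proof.* We multiply Higgs fields in the algebra $\operatorname{End}W\otimes\operatorname{Sym}V$.

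*Case 1: the sections $\lambda_i$ are not all equal.* Let $\lambda=\lambda_1$ occur $p$ times, and put $q=r-p>0$. Consider
$$A=(\varphi-\lambda)^p:W\to W\otimes S^pV,\qquad B=\prod_{\lambda_i\ne\lambda}(\varphi-\lambda_i):W\to W\otimes S^qV.$$
At a general point $y$, write $W_y=W'\oplus W''$. Here $W'$ is the joint generalized eigenspace for $\lambda(y)$, and $W''$ is the sum of the others.

For every $\xi\in V_y^*$, the map $A(\xi)$ kills $W'$ and preserves $W''$. For general $\xi$ it is invertible on $W''$. The same holds for $B$ with $W'$ and $W''$ exchanged.

Apply (S) to $\ker A$ and $\ker B$. We obtain invariant subbundles $F$ and $G$, of ranks $p$ and $q$, with general fibres $W'$ and $W''$. By continuity, $A$ induces a map $W/F\to G\otimes S^pV$. Locally this is a $q\times q$ matrix with entries in $S^pV$. Its determinant is a map
$$\det(W/F)\to\det G\otimes S^{pq}V,$$
which is nonzero by the invertibility just noted. Lemma 1 gives
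$$\delta_W(F)+\delta_W(G)=\deg(W/F)-\deg G\le pq\,m.$$
So one of $F$ and $G$ has the required property.

*Case 2: all the $\lambda_i$ equal $\lambda$.* Then $N=\varphi-\lambda$ is nonzero and nilpotent. Let $s\ge1$ be maximal with $N^s\ne0$. After a modification there are invariant subbundles
$$0=W_0\subset W_1\subset\dots\subset W_{s+1}=W$$
with $W_j$ generically equal to $\ker N^j$.

By commutativity and polarization, the general fibre of $W_j$ consists of the vectors killed by all products $N(\xi_1)\cdots N(\xi_j)$. If two consecutive terms were equal, the chain would be constant from there on. So all the inclusions are strict. Put $a=\operatorname{rk}W_1$ and $b=\operatorname{rk}(W/W_s)$. Then $r\ge a+b+s-1$. Since $a+b\ge2$, this gives
$$s\le r-\tfrac12(a+b).\tag{6}$$

Suppose that the conclusion fails on every modification. Every nonzero subsheaf $G\subset W_1$ is invariant and has rank at most $a<r$. By (S), it satisfies $\mu(G)<\mu(W)-\frac m2(r-\operatorname{rk}G)$. Therefore
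$$\mu_{\max}(W_1)\le\mu(W)-\tfrac m2(r-a).$$
We also have $\delta_W(W_s)=b\,(\mu(W/W_s)-\mu(W))$. The failure of the conclusion for $W_s$ thus gives
$$\mu(W/W_s)>\mu(W)+\tfrac m2(r-b).$$
On the other hand, $N^s$ induces an injective sheaf map $W/W_s\to W_1\otimes S^sV$. By Lemma 1 and (6),
$$sm\ge\mu(W/W_s)-\mu_{\max}(W_1)>m\big(r-\tfrac12(a+b)\big)\ge sm.$$
This is a contradiction. ∎

**Proposition 4.** *Let $(W,\varphi)$ have rank $r$ and split spectrum on $Y$. On some modification of $Y$ there is a filtration*
$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=W$$
*by invariant subbundles such that every $F_k/F_{k-1}$ is scalar and*
$$\delta_W(F_k)\le\tfrac m2\,p_k(r-p_k),\qquad p_k=\operatorname{rk}F_k.$$

*Proof.* We use induction on $r$. If $\varphi$ is scalar, take $l=1$. Otherwise take $F$ of rank $p$ from Lemma 3. Apply the induction hypothesis to $F$ and then to $W/F$, and concatenate the two filtrations. Let $F'$ be a member of rank $p'$.

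If $F'\subset F$, then
$$\delta_W(F')=\delta_F(F')+\frac{p'}{p}\,\delta_W(F)\le\tfrac m2\big(p'(p-p')+p'(r-p)\big)=\tfrac m2\,p'(r-p').$$
If $F'\supset F$, then
$$\delta_W(F')=\delta_{W/F}(F'/F)+\frac{r-p'}{r-p}\,\delta_W(F)\le\tfrac m2\big((p'-p)(r-p')+p(r-p')\big)=\tfrac m2\,p'(r-p').$$
This proves the bound in both cases. ∎

## 4. Proof of Theorem A

### The inequality

By Lemma 2 and Proposition 4, there is an alteration $f:Y\to X$ on which $E$ has a filtration $(F_k)$ as above. We write $\int'$ for integration against $f^*dV/\deg f$ over the locus where $f$ is a local biholomorphism. Equation (1) holds on that locus for the metric $f^*\omega$.

Let $F$ be an invariant subbundle of rank $p$, with orthogonal projection $\pi$. Since $\theta_a\pi=\pi\theta_a\pi$, we have
$$\operatorname{tr}(\pi[\theta_a,\theta_a^*])=|\pi\theta_a|^2-|\theta_a\pi|^2=|\pi\theta_a(1-\pi)|^2.$$
The curvature formula for a subbundle and (1) now give
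$$\operatorname{tr}K_{h|_F}=pc-|\bar\partial\pi|^2-|\pi\theta(1-\pi)|^2.\tag{7}$$
Taking $F=E$ shows that $\int_Xc\,dV=\mu(E)$. Integrating (7) therefore gives Simpson's Chern–Weil formula [S]:
$$\delta_E(F)=\int'\big(|\bar\partial\pi|^2+|\pi\theta(1-\pi)|^2\big).\tag{8}$$

Let $\pi_k$ be the orthogonal projection onto $F_k$, and put $G_k=F_k\cap F_{k-1}^\perp$. Write $\theta_{ij}:G_j\to G_i\otimes V$ for the blocks of $\theta$. They vanish for $i>j$, and the diagonal blocks are scalar. Hence
$$\nu^2=\sum_{i<j}|\theta_{ij}|^2,\qquad|\pi_k\theta(1-\pi_k)|^2=\sum_{i\le k<j}|\theta_{ij}|^2.$$
Sum (8) over the filtration. Since the ranks $p_k$ are distinct, we obtain
$$\begin{aligned}\int_X\nu^2\,dV+\int'\Big(\sum_k|\bar\partial\pi_k|^2+\sum_{i<j}(j-i-1)|\theta_{ij}|^2\Big)&=\sum_{k=1}^{l-1}\delta_E(F_k)\\&\le\frac m2\sum_{p=1}^{r-1}p(r-p)=\frac{r^3-r}{12}\,m.\end{aligned}\tag{9}$$
This proves (2).

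### Equality implies (3)

Suppose $m>0$, $r\ge2$, and equality holds in (2). Then (9) forces
$$l=r,\qquad\delta_E(F_k)=\tfrac m2k(r-k),\qquad\bar\partial\pi_k=0,\qquad\theta_{ij}=0\ \text{ for }j>i+1.$$
So on $Y$, the bundle $E$ is the orthogonal sum of the holomorphic line bundles $G_j$, and $\theta$ is bidiagonal. Denote its diagonal entries by $\lambda_j$, and put $b_j=\theta_{j,j+1}$. By (8), $\int'|b_j|^2=\delta_E(F_j)>0$. So the holomorphic section $b_j$ is nonzero.

At a general point, choose unit vectors in the $G_j$ and regard $b_j$ as a vector of $V$. The $(j,j+1)$ entry of $\theta\wedge\theta=0$ gives
$$b_j\wedge(\lambda_{j+1}-\lambda_j)=0.$$
Since $K_h$ is diagonal, the $(j,j+1)$ entry of (1) gives
$$\langle b_j,\lambda_{j+1}-\lambda_j\rangle=0.$$
Hence $\lambda_{j+1}=\lambda_j$. All the eigenvalues therefore equal $\lambda=\operatorname{tr}\theta/r$, which is defined on $X$.

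Put $N=\theta-\mathrm{Id}\otimes\lambda$. Generically $F_k=\ker N^k$. So $\pi_k$ descends to a bounded holomorphic endomorphism on a dense Zariski-open subset of $X$, and it extends to $X$ by Riemann's theorem. Thus the splitting and the $b_j$ are defined on $X$.

Taking second differences of $\delta_E(F_k)$ gives $\deg(G_{j+1}\otimes G_j^{-1})=m$. The $(j,j+2)$ entry of $\theta\wedge\theta=0$ gives $b_j\wedge b_{j+1}=0$. So the images of the maps $b_j:G_{j+1}\otimes G_j^{-1}\to V$ have a common saturation $L$. It is reflexive of rank one, hence invertible, and $\deg L\le m$. Nonzero effective divisors on $X$ have positive degree, so each $b_j$ is an isomorphism onto $L$. This is (3), with $M=G_1$.

### The bundles (3) give equality

Let $V=\Omega_X$ and let $(E,\theta)$ be as in (3). For general $\xi$, the map $N(\xi)$ is a single Jordan block. So the only saturated invariant subsheaves are the $F_k=\bigoplus_{j<k}M\otimes L^j$. For $0<k<r$ they satisfy $\delta_E(F_k)=\frac m2k(r-k)>0$. Hence $(E,\theta)$ is stable, and it has a solution by (Q2).

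Let $h$ be any solution. Since $\omega$ is Gauduchon, we can multiply $h$ by a positive function to make $c$ constant. This does not change $\nu$.

For real $t$, let $g_t$ act on $M\otimes L^j$ by $e^{ijt}$. Conjugation by $g_t$ multiplies $N$ by a scalar of modulus one, which does not affect (1). So $g_t^*h$ is also a solution, with the same determinant as $h$. By uniqueness, $g_t^*h=h$.

The summands in (3) are therefore orthogonal. Applying (9) to the filtration $(F_k)$ gives equality in (2). ∎

## 5. Proof of Theorem B

Here $m=0$, so (2) gives $\nu\equiv0$. The $\theta_a$ are therefore simultaneously unitarily diagonalizable at every point. Hence $[\theta_a,\theta_b^*]=0$ and $K_h=c\,\mathrm{Id}$.

For a principal Higgs bundle, a solution induces a solution on the adjoint Higgs vector bundle. So $\operatorname{ad}[\theta_a,\theta_b^*]=0$. The bracket $[\theta_a,\theta_b^*]$ then lies in both the centre and the derived algebra of a reductive Lie algebra, and so it vanishes.

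It remains to construct $\varpi$. By Lemma 2, there is a dense Zariski-open set $X^\circ\subset X$ on which the distinct joint eigenvalues are locally holomorphic and have constant multiplicities. The joint eigenprojections are locally holomorphic there. They are also self-adjoint, so they are parallel for the Chern connection.

For $x\in X^\circ$, let $\Sigma_x\subset\operatorname{End}E_x$ be the finite set of these projections. Parallel transport along paths in $X^\circ$ preserves these sets. The complement of $X^\circ$ has real codimension at least two. So every smooth path in $X$ with endpoints in $X^\circ$ is a $C^1$-limit of paths in $X^\circ$ with the same endpoints. By continuity, transport along such a path also preserves the sets $\Sigma_x$.

We can therefore define $\Sigma_x$ for every $x\in X$ by parallel transport, independently of the path. On a coordinate ball, radial transport gives disjoint smooth sections that enumerate these sets. The transport of an element of $\Sigma_x$ along any path in the ball is continuous, so it stays in one of these sections. The sections are thus parallel, and in particular holomorphic.

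Consequently $\tilde X=\bigcup_x\Sigma_x$ is a finite étale cover of $X$. For $P\in\tilde X$, put
$$G_P=\operatorname{im}P,\qquad\lambda(P)=\operatorname{tr}(P\theta)/\operatorname{tr}P.$$
The decomposition $E_x=\bigoplus_{P\in\Sigma_x}G_P$ is orthogonal and locally parallel. The identity $\theta=\sum_PP\otimes\lambda(P)$ holds on $X^\circ$, hence everywhere. This is the required description. ∎

## 6. Proof of Theorem C

Theorem B gives (i)⇒(ii), and (Q2) gives (ii)⇒(iii). The implication (iii)⇒(iv) is clear. We now assume $\mu_{\max}(\Omega_X)>0$ and construct a counterexample to (iv).

Among the saturated subsheaves of $\Omega_X$ of positive degree, choose one, $F$, of least rank $p_0$. Put $d=\deg F>0$. Subsheaves of $F$ of smaller rank have degree at most zero. Hence the torsion-free quotients of $F$ have nonnegative degree.

The next lemma is a variant of Simpson's Higgs bundle $\Omega_X\oplus\mathcal O_X$.

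**Lemma 5.** *Let $A$ be a torsion-free sheaf of rank $q$, and let $\varphi:A\to\Omega_X$ be nonzero. Suppose that $e=\deg A/(q+1)$ is positive, and that every nonzero subsheaf of $A$ of rank less than $q$ has slope less than $e$. Give $E=A\oplus\mathcal O$ the Higgs field that kills $\mathcal O$ and maps $A$ to $\mathcal O\otimes\Omega_X$ by $\varphi$. Then $(E,\theta)$ is stable, and $E$ is not semistable.*

*Proof.* We have $\mu(A)>e=\mu(E)$, so $E$ is not semistable.

Let $G\subset E$ be invariant with $0<\operatorname{rk}G\le q$, and let $A'$ be its projection to $A$. If $A'$ had rank $q$, then $\varphi(A')\ne0$. Invariance would give $G\cap\mathcal O\ne0$, and so $\operatorname{rk}G=q+1$. Therefore $\operatorname{rk}A'<q$.

Now $G$ is an extension of $A'$ by $G\cap\mathcal O$. Each of these is zero or has slope less than $e$. So $\mu(G)<e$. ∎

The lemma applies to $A=F$, which is reflexive, and locally free if $n\le2$. It remains to find a locally free $A$ when $X$ is projective and $n\ge3$. We use an elementary transformation in the sense of Maruyama.

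Choose a very ample $H$ such that $F\otimes H$ is globally generated, and put $\tau=\deg H$. Take $q$ so large that
$$(q-p_0-1)\tau\ge d,\qquad(q+1)d>(p_0+1)\tau,\tag{10}$$
and that there is a surjection $\varphi:A_0=(H^{-1})^{\oplus q}\to F$ killing at least $n$ of the summands. Let $B_0=\ker\varphi$. Choose a smooth connected divisor $D\in|H^{q+1}|$. Note that all nonzero subsheaves of $A_0$ have slope at most $-\tau$.

**Step 1.** *There is an integer $b$ with the following property. Let $S\subset A_0$ be saturated, of rank $0<p<q$, with $\deg S>-\deg D$. Then there are finitely many maps $A_0\to H^b$ whose common kernel at a general point $x\in D$ is the fibre $S(x)$.*

Put $\mathcal L=\det(S\otimes H)^{-1}$. The Plücker section $\sigma\in\bigwedge^p\mathbb C^q\otimes H^0(\mathcal L)$ vanishes only in codimension at least two. So $\mathcal L=\mathcal O(Z)$ with $Z$ effective, and $\deg Z=-\deg S-p\tau\le\deg D$. The metric $\omega$ dominates a positive multiple of a Fubini–Study form. Hence $Z\cdot H^{n-1}\le b+1$ for an integer $b$ independent of $S$.

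We claim that $H^{b+1}(-Z)$ has a section that does not vanish identically on $D$. A prime divisor $Z'\ne D$ of projective degree $z$ lies in a hypersurface of degree at most $z$ that misses a given point of $D\setminus Z'$: take the cone given by a general linear projection. For the divisor $D$ itself, use $\mathcal O(D)=H^{q+1}$ and $q+1\le D\cdot H^{n-1}$. Multiplying these sections over the components of $Z$, and by suitable linear forms, proves the claim.

Multiply $\sigma$ by this section to obtain $\sigma'\in\bigwedge^p\mathbb C^q\otimes H^0(H^{b+1})$. The components of $\sigma'\wedge(\cdot):A_0\to\bigwedge^{p+1}\mathbb C^q\otimes H^b$ are the required maps.

**Step 2.** *For large $t$ there is $s\in H^0(B_0\otimes H^t)$ such that:*

* (a) *$s$ has no zero on $D$ as a section of $A_0\otimes H^t$;*
* (b) *every $\psi:A_0\to H^b$ with $\psi(s)|_D=0$ kills $B_0(x)$ for general $x\in D$.*

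Condition (a) is Zariski-open in $s$. It can be satisfied because $B_0$ contains $n$ summands of $A_0$, and $n$ general sections of $H^{t-1}$ have no common zero on $D$.

Let $W$ be the quotient of $\operatorname{Hom}(A_0,H^b)$ by the subspace of maps that kill $B_0(x)$ for general $x\in D$. Condition (b) says that $\psi\mapsto\psi(s)|_D$ is injective on $W$, so it is also Zariski-open.

The space $W$ is finite-dimensional and $\dim D>0$. We can therefore choose, one at a time, finitely many distinct general points $x_j\in D$ and vectors $v_j\in B_0(x_j)$ such that $\psi\mapsto(\psi(v_j))_j$ is injective on $W$. For large $t$, Serre vanishing gives a section with $s(x_j)=v_j$, after trivializing $H$ at these points. So (b) can be satisfied, and a general $s$ satisfies both conditions.

**Step 3: construction of $A$.** Near a point of $D$, trivialize $H$, let $z$ be an equation of $D$, and complete $s$ to a frame $s,e_2,\dots,e_q$ of $A_0$. Let $A\subset A_0(D)$ be generated by $A_0$ and $s/z$. This is independent of the choices.

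The sheaf $A$ has the local frame $s/z,e_2,\dots,e_q$, so it is a vector bundle. The quotient $A/A_0$ is a line bundle on $D$, and
$$\deg A=-q\tau+(q+1)\tau=\tau.$$
Since $\varphi(s)=0$, the map $\varphi$ extends to a surjection $A\to F$. Its kernel $B$ has rank $q-p_0$ and degree $\tau-d$.

**Step 4: the slope condition.** It suffices to show that $\mu(A')<\tau/(q+1)$ for every saturated $A'\subset A$ of rank less than $q$ and of positive degree.

The sheaf $S=A'\cap A_0$ is saturated in $A_0$ and has negative degree. So $A'/S$ is a nonzero subsheaf of $A/A_0$. It follows that
$$\deg A'=\deg S+\deg D,$$
and that $s(x)\in S(x)$ for general $x\in D$. In particular $\deg S>-\deg D$. Steps 1 and 2 now give $B_0(x)\subset S(x)$ for general $x\in D$.

Let $I$ be the image of $B_0$ in $Q=A_0/S$. Suppose that its rank $j$ is positive, and let $\tilde I$ be its saturation in $Q$. The map $I\to\tilde I$ vanishes at general points of $D$. The sheaf $Q/\tilde I$ is a torsion-free quotient of $F$. Hence
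$$\deg Q\ge\deg\tilde I\ge\deg I+j\deg D.$$
Moreover,
$$\deg I=\deg B_0-\deg(B_0\cap S)\ge\deg A_0-d+(q-p_0-j)\tau.$$
Combining these with $\deg D\ge\tau$ and (10), we get
$$\begin{aligned}\deg A'&=\deg A_0-\deg Q+\deg D\\&\le d-(q-p_0-j)\tau-(j-1)\deg D\le d-(q-p_0-1)\tau\le0.\end{aligned}$$
This contradicts $\deg A'>0$.

So $B_0\subset S$, and hence $B\subset A'$ because $A'$ is saturated. The sheaf $A'/B\subset F$ has rank less than $p_0$, so its degree is at most zero. Thus $0<\deg A'\le\tau-d$ and $\operatorname{rk}A'\ge q-p_0$. By (10),
$$\mu(A')\le\frac{\tau-d}{q-p_0}<\frac{\tau}{q+1}.$$
Lemma 5 now gives a stable Higgs vector bundle that violates (iv). ∎

## 7. Singular Kähler spaces

Let $(\bar X,\omega_0)$ be a connected normal compact Kähler space, and let $\mathcal E$ be a reflexive sheaf of rank $r$ on it. Let $Z$ be an analytic subset of codimension at least two, outside which $\bar X$ is smooth and $\mathcal E$ is locally free.

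Choose a Kähler resolution $g:X\to\bar X$ that is an isomorphism over $\bar X\setminus Z$. We may assume that $D=g^{-1}(Z)$ is a divisor, and that $E=g^*\mathcal E/\text{torsion}$ and $V_0=g^*\Omega_{\bar X}/\text{torsion}$ are locally free.

Put $\rho=-\log|s_D|^2$, where $s_D$ is the canonical section of $\mathcal O(D)$ and the smooth norm is scaled so that $\rho\ge1$. A metric $h$ on $\mathcal E|_{\bar X\setminus Z}$ is *moderate* if $e^{-C\rho}h_0\le h\le e^{C\rho}h_0$ for some constant $C$ and some smooth metric $h_0$ on $E$.

**Theorem D.** *Let $\omega=\omega_0+i\partial\bar\partial u$ be a smooth Kähler metric on $\bar X\setminus Z$, with $u$ bounded. Let $\theta$ be a Higgs field on $\mathcal E|_{\bar X\setminus Z}$, and let $h$ be a moderate solution of (1) for $\omega$, with $c$ constant. Then*
$$\int_{\bar X\setminus Z}\nu^2\,dV\le\frac{r^3-r}{12}\max\{0,\mu_{\max}(\Omega_{\bar X}^{**})\},$$
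*where slopes are taken with respect to $\omega_0$. In particular, if $\bar X$ is log canonical and $-K_{\bar X}$ is nef, then $[\theta,\theta^*]=0$ and $h$ is Hermitian–Einstein.*

This applies to the singular Ricci-flat metrics of [EGZ], which have bounded potentials. The theorem concerns any given moderate solution and makes no existence claim.

*Proof.* The field $\theta$ extends to a section of the reflexive hull of $\operatorname{End}\mathcal E\otimes\Omega_{\bar X}$. So on $X$ it has poles of finite order along $D$. For large $k$ it is therefore a $V$-Higgs field on $E$, where $V=V_0(kD)$.

Define degrees on $X$ and its alterations using $g^*\omega_0$. The components of $D$ have degree zero, so $\mu_{\max}(V)=\mu_{\max}(\Omega_{\bar X}^{**})$. By the last assertion of Lemma 1, Section 3 applies unchanged. It gives a filtration on an alteration $f:Y\to X$, and the pointwise identity (7) holds generically on $U=Y\setminus f^{-1}(D)$.

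To obtain (8) and (9), it suffices to prove that
$$\int'\operatorname{tr}K_{h|_F}=\deg F\tag{11}$$
for every invariant subbundle $F$, including $F=E$.

Put $T=f^*\omega^{n-1}/((n-1)!\deg f)$ on $U$. Since $u$ is bounded, Bedford–Taylor theory [BT] shows that $\omega$ has finite volume. It also shows that $T$ extends to a closed positive current on $Y$, cohomologous to $\alpha_Y$, with no mass on $f^{-1}(D)$. So for every smooth closed $(1,1)$-form $\gamma$ on $Y$, the form $\gamma\wedge T$ is integrable on $U$ and
$$\int_U\gamma\wedge T=\int_Y\gamma\wedge\alpha_Y.\tag{12}$$
Write $\Delta v=i\partial\bar\partial v\wedge T$. By (12), $\Delta\rho$ is integrable and $\int_U\Delta\rho=\deg D=0$.

*Claim.* Let $v$ be smooth on $U$ with $|v|\le C\rho$, and suppose that $\Delta v$ is bounded below by an integrable form. Then $\Delta v$ is integrable and $\int_U\Delta v=0$.

Choose a smooth convex function $\chi$ that is constant on $(-\infty,0]$ and has derivative $1$ on $[1,\infty)$. Put $w=v-(C+1)\rho$, so that $w\le-\rho$. For each $j$, the function $\chi(w+j)$ is constant outside a compact subset of $U$. By Stokes' theorem and convexity,
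$$0=\int_U\Delta\big(\chi(w+j)\big)\ge\int_U\chi'(w+j)\,\Delta w.$$
Letting $j\to\infty$, Fatou's lemma gives $\int_U\Delta w\le0$. Hence $\Delta v$ is integrable and $\int_U\Delta v\le0$. The same argument now applies to $-v$, which proves the claim.

Take $v=\log(\det h|_F/\det h_0|_F)$. It is $O(\rho)$ because $h$ is moderate, and
$$\Delta v=i\operatorname{tr}R_{h_0|_F}\wedge T-i\operatorname{tr}R_{h|_F}\wedge T.$$
By (7) and the finiteness of the volume, this is bounded below by an integrable form. The claim and (12) give (11), and the inequality follows as in Section 4.

Finally, suppose that $\bar X$ is log canonical and $-K_{\bar X}$ is nef. Guenancia [Gu, Theorem 4.1] proved that the torsion-free quotients of the tangent sheaf then have nonnegative $\omega_0$-degree. So $\mu_{\max}(\Omega_{\bar X}^{**})\le0$, and $\nu\equiv0$. ∎
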